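\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\Kd}{\mathcal K_d}
\newcommand{\calN}{\mathcal N}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\bEmb}{\overline{\operatorname{Emb}}}
\newcommand{\Poiss}{\mathcal{POISS}}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Long knots and logarithmic forms]
{The rational homology of spaces of long knots via logarithmic forms}
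\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lambrechts, Turchin, and Voli\'c that
the rational Vassiliev spectral sequence for long knots in $\BR^d$, $d\geq4$,
collapses at the $E^1$ page. As in their work, this follows from the collapse of
the homology spectral sequence of Sinha's cosimplicial model, which we obtain
for all $d\geq3$.

We cover the configuration spaces of $\BR^{d-2}\times\BC$ by products of convex
sets with complements of complex hyperplane arrangements. The \v Cech complex of
logarithmic forms on this cover is graded by the degree of the forms, and this
grading leaves no room for higher differentials. The proof uses neither
formality of the little disks operads nor Galois actions on them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a linear embedding $\epsilon\colon\BR\hookrightarrow\BR^d$. The smooth
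embeddings of $\BR$ in $\BR^d$ which differ from $\epsilon$ only on a compact
set are called \emph{long knots}, and they form a space $\Emb(\BR,\BR^d)$. By
resolving the discriminant of singular maps, Vassiliev \cite{Va} obtained a
spectral sequence with a combinatorial first page, which converges to
$\Ho_*(\Emb(\BR,\BR^d))$ when $d\geq4$. He conjectured that it has no further
differentials. Over $\BQ$, Kontsevich \cite{K1} proved this on the diagonal for
$d=3$, and Lambrechts, Turchin, and Voli\'c proved the following.

\begin{thm}[\cite{LTV}]\label{T:Vassiliev}
Let $d\geq4$. With rational coefficients, the Vassiliev spectral sequence for
$\Emb(\BR,\BR^d)$ satisfies $E^1=E^\infty$.
\end{thm}

The purpose of this paper is to give an elementary proof of this theorem. Like
the original one, it goes through Goodwillie--Weiss embedding calculus in the
form given to it by Sinha. Let $\bEmb(\BR,\BR^d)$ be the homotopy fiber of the
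map from long knots to long immersions. Sinha showed that
\begin{equation}\label{E:split}
\bEmb(\BR,\BR^d)\simeq\Emb(\BR,\BR^d)\times\Omega^2S^{d-1}
\end{equation}
\cite[Proposition 5.17]{S}. He also constructed a cosimplicial space
$\Kd^\bullet$, made of compactified configuration spaces of $\BR^d$, whose
homology Bousfield--Kan spectral sequence converges to $\Ho_*(\bEmb(\BR,\BR^d))$
for $d\geq4$. Its $E^2$ page is the Hochschild homology $\HH_*(\Poiss_{d-1})$ of
the operad of Poisson algebras with bracket of degree $d-1$
\cite[Corollary 1.3 and Theorem 7.2]{S}. The main theorem is

\begin{thm}\label{T:main}
Let $d\geq3$. With rational coefficients, the homology Bousfield--Kan spectral
sequence of $\Kd^\bullet$ collapses at the $E^2$ page.
\end{thm}

For $d\geq4$ this is the main result of \cite{LTV}. The proof given there rests
on a relative version of Kontsevich's formality theorem for the little disks
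operad \cite{K2,LV}, hence on graph complexes and on fiber integration of
semi-algebraic forms. Moriya \cite{M1} and Songhafouo Tsopm\'en\'e \cite{ST}
shortened the passage from relative formality to collapse by means of the
homotopy theory of operads, and in doing so added the case $d=3$. Boavida de
Brito and Horel \cite{BH} found another route. They let the
Grothendieck--Teichm\"uller group act on the $p$-completed little $d$-disks
operad, using Drinfeld's action for $d=2$ and an additivity theorem, and they
compare the weights of this action. Each of these proofs thus begins with a
substantial theorem about the little disks operads.

Here is an outline of our argument, which needs no such theorem. Write
$\BR^d=\BR^{d-2}\times\BC$, with the knot running along the first factor. Two
points $(t,z)$ and $(t',z')$ are distinct when some coordinate of $t-t'$ is
positive, or some coordinate is negative, or $z\neq z'$. Choosing one of these
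conditions for each pair of points defines an open subset of the configuration
space, and these subsets form a cover. All their intersections are products of a
convex set and the complement of a complex hyperplane arrangement. The cofaces
double a point in a real direction, so on the complex coordinates they are just
\emph{linear} maps. They therefore preserve the algebra generated by the forms
$d\log(z_i-z_j)$, which computes the cohomology of an arrangement complement. The
resulting \v Cech complex has an extra grading, the \emph{weight}, which counts
logarithmic factors and is respected by all the structure maps. The ring
generators of the cohomology of the configuration space have weight $1$, so
weight $k$ contributes only to degree $k(d-1)$. The spectral sequence is then a
direct sum of spectral sequences with one row each.

Besides the Mayer--Vietoris principle and de Rham's theorem, three facts are
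quoted in the proof of Theorem~\ref{T:main}: the spaces $\Kd(n)$ have the
homotopy type of configuration spaces (Theorem~\ref{T:Sinha}), the cohomology of
these is generated by two-point classes (Theorem~\ref{T:Cohen}), and Brieskorn's
description of the cohomology of an arrangement complement
(Theorem~\ref{T:Brieskorn}). Each is a statement about one space at a time.

Several of the ideas have a history. The closest precedent is \cite{BH}, where
the weights also come from two of the $d$ coordinates, and are also determined
from the case of two points. That pure weights force formality is a principle
going back to Deligne and Sullivan; see \cite{CH} for a functorial version. The
splitting $\BR^3=\BR\times\BC$ and the forms $d\log(z_i-z_j)$ are the ingredients
of the Kontsevich integral \cite{K1}. Decomposing configuration spaces by
labelling the edges of a complete graph is the idea behind Berger's complete
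graph operad \cite{Be}. What we add is a cover in which the two complex
directions are kept together under a single label, and its comparison with
$\Kd^\bullet$. This makes the weights visible on an explicit cosimplicial chain
complex.

\medskip
\noindent
The passage from Theorem~\ref{T:main} to Theorem~\ref{T:Vassiliev} is the
dimension count of \cite{LTV}, which we repeat. It relies on the following
combinatorial comparison of initial pages, in which $E^1_V$ denotes the first
page of the rational Vassiliev spectral sequence for $\Emb(\BR,\BR^d)$.

\begin{thm}[Turchin; {\cite[Theorem 8.4]{T1}, \cite[Theorem 5.1]{T2}}]
\label{T:Turchin}
For $d\geq4$ there is an isomorphism of rational vector spaces, graded by total
degree,
$$
\HH_*(\Poiss_{d-1})\cong E^1_V\otimes\Ho_*(\Omega^2S^{d-1};\BQ).
$$
\end{thm}

On the other hand Theorem~\ref{T:main}, Sinha's convergence theorem, and
\eqref{E:split} give

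\begin{cor}\label{C:homology}
For $d\geq4$,
$$
\HH_*(\Poiss_{d-1})\cong\Ho_*(\bEmb(\BR,\BR^d);\BQ)\cong
\Ho_*(\Emb(\BR,\BR^d);\BQ)\otimes\Ho_*(\Omega^2S^{d-1};\BQ).
$$
\end{cor}

These graded spaces are nonnegatively graded and finite-dimensional in each
degree (Remark~\ref{R:finite}). The Poincar\'e series of $\Omega^2S^{d-1}$ has
constant term $1$ and can be cancelled, so $E^1_V$ and
$\Ho_*(\Emb(\BR,\BR^d);\BQ)$ have the same finite dimension in each degree. The
Vassiliev spectral sequence converges to the latter, and a nonzero differential
would make some dimension drop. This proves Theorem~\ref{T:Vassiliev}.

For $d=3$ convergence is not available and this count does not apply. A recent
preprint of Moriya \cite{M2} compares the limit pages of the two spectral
sequences directly in that case. We make no use of it.

\subsection{Organization of the paper}
Section~\ref{S:background} fixes notation for cosimplicial chain complexes, for
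$\Kd^\bullet$, and for open covers. In Section~\ref{S:covers} we replace the
chains on $\Kd^\bullet$ by a complex assembled from arrangement complements. In
Section~\ref{S:weights} we split this complex by weight and show that each
summand has homology in one degree. Theorem~\ref{T:main} is deduced in
Section~\ref{S:proof}.

\section{Sinha's cosimplicial model and chain complexes of open covers}
\label{S:background}

This section contains only standard material. From now on $d\geq3$, and
coefficients are in $\BC$ unless stated otherwise. We write $\C_*$ for singular
chains. For open subsets of Euclidean spaces we use smooth simplices, which does
not change the homology.

\subsection{Cosimplicial chain complexes and their spectral sequences}
\label{S:SS}
Conormalizing a cosimplicial chain complex $V^\bullet_*$ gives a bicomplex.
Filtering it by cosimplicial degree gives a spectral sequence, whose term
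$E^1_{-p,q}$ is the intersection of the kernels of the codegeneracies on
$\Ho_q(V^p_*)$. The homology Bousfield--Kan spectral sequence of a cosimplicial
space $Y^\bullet$ is the one associated to $\C_*(Y^\bullet)$
\cite[Section 2]{Bo}. A map of cosimplicial chain complexes is a
\emph{quasi-isomorphism} if it is one in each cosimplicial degree. Such a map
induces an isomorphism of spectral sequences from the $E^1$ page on.

\subsection{The Kontsevich operad and Sinha's cosimplicial space}
Let $\Conf(n)\subset(\BR^d)^n$ be the space of $n$-tuples of distinct points and
let $P_n$ be the set of pairs $ij$ with $1\leq i<j\leq n$. The $n$th space
$\Kd(n)$ of the Kontsevich operad is the closure of the image of
$$
\alpha\colon\Conf(n)\longrightarrow(S^{d-1})^{P_n},\qquad
\alpha(x)_{ij}=\frac{x_i-x_j}{\|x_i-x_j\|}.
$$

\begin{thm}[{\cite[Theorem 4.2]{S}}]\label{T:Sinha}
The map $\alpha\colon\Conf(n)\to\Kd(n)$ is a homotopy equivalence.
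\end{thm}

We need explicit formulas for the cosimplicial structure. To an order-preserving
map $f\colon[n]\to[m]$, where $[n]=\{0,\dots,n\}$, associate
$$
\rho=\rho_f\colon[m+1]\longrightarrow[n+1],\qquad
\rho(i)=\#\{a\in[n]:f(a)<i\}.
$$
This map preserves the order and the two endpoints, and
$\rho_{gf}=\rho_f\rho_g$. Say that a pair $ij\in P_m$ is \emph{regular} for $f$
if $1\leq\rho(i)<\rho(j)\leq n$. For any set $S$ with a base point $e$, the
formula
\begin{equation}\label{E:pairs}
(f_*u)_{ij}=
\begin{cases}
u_{\rho(i)\rho(j)}&\text{if $ij$ is regular for $f$,}\\
e&\text{otherwise}
\end{cases}
\end{equation}
makes $n\mapsto S^{P_n}$ a cosimplicial set, naturally in $(S,e)$. Take
$S=S^{d-1}$, based at the unit vector $e=\alpha(\epsilon(1),\epsilon(2))_{12}$.
The maps $f_*$ then preserve the subspaces $\Kd(n)$, and this defines Sinha's
cosimplicial space $\Kd^\bullet$ \cite[Sections 3 and 4]{S}. The inner cofaces
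double a point in the direction of $\epsilon$, the two outer ones add a point at
infinity in that direction, and the codegeneracies forget a point.

We also make $n\mapsto\BC^n$ a cosimplicial vector space by
\begin{equation}\label{E:points}
(f_*z)_i=z_{\rho(i)},\qquad\text{with the convention }z_0=z_{n+1}=0.
\end{equation}

For $ij\in P_n$ let $\pi_{ij}\colon\Conf(n)\to\Conf(2)\simeq S^{d-1}$ send $x$ to
$(x_i,x_j)$. Fix a generator $g$ of $\Ho^{d-1}(\Conf(2))$.

\begin{thm}[F.~Cohen; {\cite[Part III]{CLM}}]\label{T:Cohen}
The algebra $\Ho^*(\Conf(n))$ is generated by the classes $g_{ij}=\pi_{ij}^*g$.
\end{thm}

\begin{rem}\label{R:finite}
A monomial of length $k$ in the $g_{ij}$ involves at most $2k$ points, so for
$p>2k$ it is pulled back along a codegeneracy of $\Kd(p)$. Hence $E^1_{-p,q}$
vanishes unless $q=k(d-1)$ with $p\leq2k$, and then $q-p\geq k(d-3)$. For
$d\geq4$ the $E^1$ page is thus nonnegatively graded and finite-dimensional in
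each total degree.
\end{rem}

\subsection{The Mayer--Vietoris complex}
The \emph{nerve} of a finite open cover $\{V_\gamma\}$ of a space $Y$ is the
simplicial set $\calN$ whose $p$-simplices are all the tuples
$\sigma=(\gamma^0,\dots,\gamma^p)$, repetitions allowed, for which
$V_\sigma=V_{\gamma^0}\cap\dots\cap V_{\gamma^p}$ is nonempty. The face
$\partial_s$ omits $\gamma^s$.

Given any family of spaces $V=(V_\sigma)_{\sigma\in\calN}$ with
$V_\sigma\subset V_{\partial_s\sigma}$, let $M(\calN;V)$ be the total complex of
the bicomplex
$$
\bigoplus_{\sigma\in\calN_p}\C_q(V_\sigma),\qquad p,q\geq0,
$$
whose differentials are $\sum(-1)^s\partial_s$ and the singular boundary. We
write $\pt$ for the constant one-point family.

\begin{lemma}\label{L:MV}
\begin{enumerate}
\item A family of homology equivalences $V_\sigma\to V'_\sigma$, compatible with
the inclusions, induces a quasi-isomorphism $M(\calN;V)\to M(\calN;V')$.
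\item If the $V_\sigma$ are the intersections of an open cover of $Y$ with nerve
$\calN$, then the augmentation $M(\calN;V)\to\C_*(Y)$, given by the inclusions
for $p=0$ and by zero for $p>0$, is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter by $p$. For (2), fix $q$. The complex in the $p$ direction is a
direct sum over the singular $q$-simplices $c$ of $Y$. The summand of $c$ is the
chain complex of the simplicial set of all tuples of indices $\gamma$ such that
$V_\gamma$ contains the image of $c$. This simplicial set is empty or
contractible. So the augmentation is a quasi-isomorphism onto the complex of
chains subordinate to the cover, and that complex computes $\Ho_*(Y)$ by
subdivision.
\end{proof}

\section{Covers of configuration spaces and hyperplane arrangements}
\label{S:covers}

In this section we introduce two covers of $\Conf(n)$. The coarse one is the
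cover described in the introduction. The fine one has convex intersections and
serves only to compare the coarse one with $\Kd^\bullet$.

Choose an orthonormal basis $e_1,\dots,e_d$ of $\BR^d$ with $e_1=e$. Identify the
span of the last two vectors with $\BC$, and write points of
$\BR^d=\BR^{d-2}\times\BC$ as $x=(t,z)$. Consider the sets of \emph{fine} and
\emph{coarse labels}
$$
L=\{\pm e_1,\dots,\pm e_d\},\qquad
L'=\{\pm e_1,\dots,\pm e_{d-2},\star\}.
$$
Since $d\geq3$, both contain $e$, which we take as base point. Let
$r\colon L\to L'$ be the based map which sends $\pm e_{d-1}$ and $\pm e_d$ to
$\star$ and fixes the other labels. To each label attach an open cone,
$$
O_\ell=\{x\in\BR^d:\langle x,\ell\rangle>0\}\quad(\ell\in L),\qquad
O_\star=\BR^{d-2}\times(\BC\setminus0).
$$
For either set of labels the union of the cones is $\BR^d\setminus0$, and we have
$O_\ell\subset O_{r(\ell)}$. Each cone is a product
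$O_\ell=R_\ell\times W_\ell$ with $R_\ell\subset\BR^{d-2}$ convex. The factor
$W_\ell$ is $\BC$ for $\ell=\pm e_1,\dots,\pm e_{d-2}$, a half-plane for
$\ell=\pm e_{d-1},\pm e_d$, and $\BC\setminus0$ for $\ell=\star$. In particular,
\begin{equation}\label{E:base}
e\in O_e\qquad\text{and}\qquad W_e=\BC.
\end{equation}

\begin{definition}
A fine (respectively coarse) \emph{labelling} is an element $\gamma$ of $L^{P_n}$
(respectively $(L')^{P_n}$). For a tuple $\sigma=(\gamma^0,\dots,\gamma^p)$ of
labellings of the same kind, put
\begin{align*}
X_\sigma&=\{x\in(\BR^d)^n: x_i-x_j\in O_{\gamma^s_{ij}}\text{ for all }s,ij\},\\
K_\sigma&=\{u\in\Kd(n): u_{ij}\in O_{\gamma^s_{ij}}\text{ for all }s,ij\},\\
U_\sigma&=\{z\in\BC^n: z_i-z_j\in W_{\gamma^s_{ij}}\text{ for all }s,ij\}.
\end{align*}
\end{definition}

For either kind of labelling, the $X_\gamma$ form an open cover of $\Conf(n)$ and
the $K_\gamma$ form an open cover of $\Kd(n)$, with intersections $X_\sigma$ and
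$K_\sigma$. We have $X_\sigma=\alpha^{-1}(K_\sigma)$ and the image of $\alpha$ is
dense, so $X_\sigma$ is nonempty exactly when $K_\sigma$ is. The covers of
$\Conf(n)$ and of $\Kd(n)$ therefore have the same nerve. We call it $\calN(n)$
in the fine case and $\calN'(n)$ in the coarse case.

For $\sigma$ in either nerve,
\begin{equation}\label{E:product}
X_\sigma=T_\sigma\times U_\sigma,
\end{equation}
where $T_\sigma\subset(\BR^{d-2})^n$ is the nonempty convex open set defined by
the conditions $t_i-t_j\in R_{\gamma^s_{ij}}$. If $\sigma$ is fine, then
$U_\sigma$ and $X_\sigma$ are also nonempty and convex. If $\sigma$ is coarse,
then
\begin{equation}\label{E:arrangement}
U_\sigma=\{z\in\BC^n:z_i\neq z_j\text{ for all }ij\in G_\sigma\},
\end{equation}
where $G_\sigma$ is the set of pairs labelled $\star$ by at least one $\gamma^s$.

A map $f\colon[n]\to[m]$ acts on labellings by \eqref{E:pairs}, and hence on
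tuples of labellings. It acts on $\BC^n$ by \eqref{E:points}.

\begin{lemma}\label{L:natural}
For every fine or coarse tuple $\sigma$ we have
$f_*(K_\sigma)\subset K_{f_*\sigma}$ and $f_*(U_\sigma)\subset U_{f_*\sigma}$.
\end{lemma}

\begin{proof}
Let $u\in K_\sigma$, $z\in U_\sigma$, and $ij\in P_m$. If $ij$ is regular for
$f$, the conditions that $f_*\sigma$ imposes on $f_*u$ and $f_*z$ at $ij$ are
those that $\sigma$ imposes on $u$ and $z$ at $\rho(i)\rho(j)$. If it is not,
then $(f_*u)_{ij}=e$ and all entries of $f_*\sigma$ give $ij$ the label $e$. The
conditions then hold by \eqref{E:base}.
\end{proof}

The first inclusion shows that $f_*$ takes simplices of either nerve to simplices
of that nerve, so $\calN$ and $\calN'$ are cosimplicial simplicial sets. The two
inclusions then make $M(\calN;K)$, $M(\calN;U)$, and $M(\calN';U)$ cosimplicial
chain complexes, as is $M(\calN;\pt)$. Moreover $X_\sigma\subset X_{r\sigma}$ and
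$U_\sigma\subset U_{r\sigma}$, and $r$ commutes with $f_*$ because it is a based
map. We obtain maps of cosimplicial chain complexes
\begin{equation}\label{E:zigzag}
\C_*(\Kd^\bullet)\xleftarrow{\ a\ }M(\calN;K)\xrightarrow{\ b\ }M(\calN;\pt)
\xleftarrow{\ c\ }M(\calN;U)\xrightarrow{\ r\ }M(\calN';U),
\end{equation}
where $a$ is the augmentation and $b$ and $c$ collapse each space to a point.

\begin{prop}\label{P:zigzag}
The four maps in \eqref{E:zigzag} are quasi-isomorphisms.
\end{prop}

\begin{proof}
This is checked for one $n$ at a time, so we are free to use the spaces
$X_\sigma$, on which we have defined no cosimplicial structure. The map $a$ is a
quasi-isomorphism by Lemma~\ref{L:MV}(2). So is $c$, by Lemma~\ref{L:MV}(1),
since $U_\sigma$ is nonempty and convex for fine $\sigma$. For the other two,
consider the commutative squares
$$
\begin{CD}
M(\calN;X)@>>>\C_*(\Conf(n))\\
@V{\alpha}VV @VV{\alpha}V\\
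M(\calN;K)@>{a}>>\C_*(\Kd(n))
\end{CD}
\qquad\qquad
\begin{CD}
M(\calN;X)@>{r}>>M(\calN';X)\\
@VVV @VVV\\
M(\calN;U)@>{r}>>M(\calN';U).
\end{CD}
$$

In the first square the horizontal maps are quasi-isomorphisms by
Lemma~\ref{L:MV}(2), and the right one is by Theorem~\ref{T:Sinha}. Hence so is
the left one. Its composite with $b$ is the map $M(\calN;X)\to M(\calN;\pt)$,
which is a quasi-isomorphism because $X_\sigma$ is nonempty and convex for fine
$\sigma$. Thus $b$ is a quasi-isomorphism.

In the second square the vertical maps are induced by the projections in
\eqref{E:product}, which are homotopy equivalences. The top map commutes with the
augmentations to $\C_*(\Conf(n))$, so it is a quasi-isomorphism by
Lemma~\ref{L:MV}(2). Hence so is the bottom map.
\end{proof}

\section{Logarithmic forms and the weight decomposition}\label{S:weights}

In this section we replace the chains on the arrangement complements
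\eqref{E:arrangement} by their homology. The following classical theorem lets us
do so compatibly with all the maps involved.

\begin{thm}[Brieskorn; {\cite[Lemme 5]{Br}}, see also {\cite[Section 5.4]{OT}}]
\label{T:Brieskorn}
Let $U\subset\BC^n$ be the complement of the kernels of finitely many nonzero
linear forms $\lambda$. Let $B^*$ be the unital $\BC$-algebra of differential
forms on $U$ generated by the closed forms $d\lambda/\lambda$. Then the map
$B^*\to\Ho^*(U)$ which takes a form to its de Rham class is an isomorphism.
\end{thm}

For $\sigma\in\calN'(n)$ let $B^*_\sigma$ be this algebra for $U_\sigma$. It is
finite-dimensional and is generated by the forms
$$
\omega_{ij}=\frac{dz_i-dz_j}{z_i-z_j},\qquad ij\in G_\sigma.
$$
Restriction of forms sends $B^k_{\partial_s\sigma}$ into $B^k_\sigma$. Pullback
along $f_*\colon U_\sigma\to U_{f_*\sigma}$ sends $B^k_{f_*\sigma}$ into
$B^k_\sigma$. Indeed, a pair $ij\in G_{f_*\sigma}$ must be regular for $f$, with
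$\rho(i)\rho(j)\in G_\sigma$, and $\omega_{ij}$ pulls back to
$\omega_{\rho(i)\rho(j)}$.

\begin{definition}
For $k\geq0$ let $A_k(n)$ be the chain complex which has
$$
\bigoplus_{\sigma\in\calN'(n)_p}(B^k_\sigma)^\vee
$$
in degree $p+k$, with differential $\sum(-1)^s\partial_s$. Here $\vee$ denotes the
linear dual and $\partial_s$ is dual to restriction. We call $k$ the
\emph{weight}.
\end{definition}

By what was just said, each $A_k$ is a cosimplicial chain complex.

\begin{prop}\label{P:integration}
Integration defines a quasi-isomorphism of cosimplicial chain complexes
$M(\calN';U)\to\bigoplus_{k\geq0}A_k$.
\end{prop}

\begin{proof}
Send a smooth $k$-chain $c$ in $U_\sigma$ to the functional
$\omega\mapsto\int_c\omega$ on $B^k_\sigma$. The forms are closed, so by Stokes'
formula this is a chain map $\C_*(U_\sigma)\to(B_\sigma^*)^\vee$ for the zero
differential on the target. It is a quasi-isomorphism by de Rham's theorem and
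Theorem~\ref{T:Brieskorn}. It commutes with the maps $\partial_s$ and $f_*$, since
$\int_{h_*c}\omega=\int_ch^*\omega$ for every smooth map $h$. Summing over
$\sigma$ and filtering by $p$ gives the result.
\end{proof}

It remains to see that the weight of a homology class determines its degree.

\begin{prop}\label{P:purity}
The homology of $A_k(n)$ is concentrated in degree $k(d-1)$.
\end{prop}

\begin{proof}
We prove the dual statement. Let
$$
D^{p,k}(n)=\prod_{\sigma\in\calN'(n)_p}\Omega^k(X_\sigma)
$$
be the \v Cech--de Rham complex of the coarse cover of $\Conf(n)$. It is a
differential graded algebra for the product
$$
(\xi\eta)_{(\gamma^0,\dots,\gamma^{p+p'})}=
(-1)^{kp'}\,\xi_{(\gamma^0,\dots,\gamma^p)}\wedge
\eta_{(\gamma^p,\dots,\gamma^{p+p'})},
\qquad\xi\in D^{p,k},\ \eta\in D^{p',k'}.
$$
Restriction $\Omega^*(\Conf(n))\to D(n)$ is multiplicative, and it is a
quasi-isomorphism by the usual argument with a partition of unity
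\cite[Sections 8 and 14]{BT}.

Pulling forms back along $X_\sigma\to U_\sigma$ identifies
$\bigoplus_kA_k(n)^\vee$ with the differential graded subalgebra of $D(n)$
consisting of the cochains with values in the $B^*_\sigma$. By \eqref{E:product}
and Theorem~\ref{T:Brieskorn}, each inclusion
$B^*_\sigma\to\Omega^*(X_\sigma)$ is a quasi-isomorphism, and hence so is the
inclusion of this subalgebra. We get an isomorphism of algebras
\begin{equation}\label{E:weights}
\Ho^*(\Conf(n))\cong\bigoplus_{k\geq0}\Ho^*(A_k(n)^\vee),
\end{equation}
and weights add under multiplication.

Suppose first that $n=2$. Only the weights $0$ and $1$ occur, since the only
generator is $\omega_{12}$. The complex $A_0(2)$ is the simplicial chain complex
of $\calN'(2)$. The set $X_\star$ is dense in $\Conf(2)$, so it meets every
nonempty $X_\sigma$, and $\sigma\mapsto(\star,\sigma)$ contracts this complex onto
the vertex $\star$. Weight $0$ therefore contributes only to degree $0$, and the
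class $g\in\Ho^{d-1}(\Conf(2))$ has weight $1$.

For general $n$, the projection $\pi_{ij}$ maps $X_\gamma$ into
$X_{\gamma_{ij}}$. It thus induces a chain map $D(2)\to D(n)$ which is compatible
with the pullback of global forms. Since $\pi_{ij}^*\omega_{12}=\omega_{ij}$, this
map sends $A_1(2)^\vee$ into $A_1(n)^\vee$. So $g_{ij}$ has weight $1$, and a
monomial of length $k$ in these classes has weight $k$ and degree $k(d-1)$. By
Theorem~\ref{T:Cohen} such monomials span the left side of \eqref{E:weights}.
Hence the summand of weight $k$ is exactly $\Ho^{k(d-1)}(\Conf(n))$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We first show that the chains on Sinha's cosimplicial space are formal. With real
coefficients, this statement was derived from Kontsevich's theorem in
\cite{M1,ST}.

\begin{prop}\label{P:formal}
For $d\geq3$, a zigzag of quasi-isomorphisms of cosimplicial chain complexes
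connects $\C_*(\Kd^\bullet;\BC)$ to $\Ho_*(\Kd^\bullet;\BC)$, the latter taken
with zero differential.
\end{prop}

\begin{proof}
Propositions~\ref{P:zigzag} and~\ref{P:integration} connect $\C_*(\Kd^\bullet)$
to $\bigoplus_kA_k$. Let $Z_k\subset A_k$ be the cosimplicial subcomplex
consisting of all chains of degree greater than $k(d-1)$ and the cycles of degree
$k(d-1)$. By Proposition~\ref{P:purity}, the inclusion and the projection
$$
A_k\longleftarrow Z_k\longrightarrow\Ho_{k(d-1)}(A_k)=\Ho_*(A_k)
$$
are quasi-isomorphisms. Take the sum over $k$, and note that the zigzag itself
identifies $\bigoplus_k\Ho_*(A_k)$ with $\Ho_*(\Kd^\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:formal} and Section~\ref{S:SS}, the spectral sequence of
$\Kd^\bullet$ with complex coefficients agrees from the $E^1$ page on with that of
$\Ho_*(\Kd^\bullet;\BC)$. The bicomplex of the latter has zero vertical
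differential, so $d^r=0$ for all $r\geq2$. Each page of the complex spectral
sequence, with its differential, is obtained from the corresponding rational page
by tensoring with $\BC$. The rational differentials $d^r$, $r\geq2$, therefore
vanish as well.
\end{proof}

\end{document}
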